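\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[headings]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{questions}[theorem]{Questions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notationassumptions}[theorem]{Notation and Assumptions}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\calA}{\mathcal A}
\newcommand{\Nm}{\mathbf N}
\newcommand{\Pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\vol}{vol}

\title[First-order definitions of constant fields]{First-order definitions of constants and of algebraic dependence in function fields over algebraic extensions of global fields}
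\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a function field in any number of variables with constant field $k$. It is an old problem to determine when $k$ is first-order definable in $F$. We prove that this is so whenever $k$ is an algebraic extension of a global field, with no condition on the degree, the ramification or the rational points of $k$. In characteristic $0$ the definition needs no parameters and is of type $\forall\exists$. If $k$ is Galois over a global field of characteristic different from $2$, for instance if $k=\Q^{\mathrm{ab}}$, then algebraic dependence over $k$ is definable as well. It follows that a function field of general type over a Galois extension of a number field is determined by its theory among all function fields over algebraic extensions of $\Q$. These results extend theorems of Koenigsmann, Pop and Poonen. The main tool is a norm equation over a radical extension which moves with the element being tested.
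\end{abstract}

\maketitle

\section{Introduction}

By a \emph{function field} $F/k$ we mean a finitely generated field extension in which $k$ is relatively algebraically closed. We call $k$ the field of constants. Most attempts to recover the geometry of $F/k$ from the theory of $F$ begin with the following.

\begin{questions}\label{questions}
Work in the language of rings, possibly with finitely many parameters.
\begin{enumerate}
\item Is $k$ definable in $F$?
\item For each $r\geq 1$, is the set of $r$-tuples that are algebraically dependent over $k$ definable in $F$?
\end{enumerate}
\end{questions}

Two comments help to place these questions.
\begin{enumerate}
\item Some hypothesis on $k$ is needed. Take $k=\Q(s_1,s_2,\dots)$ and $F=k(t)$. Any finite set of parameters lies in some $\Q(t,s_1,\dots,s_m)$. The automorphism $s_{m+1}\mapsto s_{m+1}+t$ fixes these parameters and does not preserve $k$.
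\item The known positive answers concern two extremes. At one end are the constant fields with many rational points or few power classes. At the other end are the finitely generated ones. Infinite algebraic extensions of $\Q$ generally lie in between. For example, $\Q^{\mathrm{ab}}$ has infinitely many $n$-th power classes for every $n>1$, and it is not known to be large.
\end{enumerate}

We answer the first question for all algebraic extensions of global fields.

\begin{theorem}[Theorem~\ref{thm:constants}]\label{thm:A}
Let $F/k$ be a function field, where $k$ is algebraic over a global field. Then $k$ is definable in $F$ by an $\forall\exists$-formula with parameters from $k$. In characteristic $0$ no parameters are needed.
\end{theorem}

The same proof applies to constant fields of any transcendence degree, provided that their cohomological dimension is at most $1$ at a single prime different from the characteristic. Our answer to the second question is the following.

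\begin{theorem}[Theorem~\ref{thm:dependence}]\label{thm:B}
Let $F/k$ be a function field, where $k$ is a Galois extension of a global field of characteristic different from $2$. For every $r\geq 1$, algebraic dependence of $r$ elements over $k$ is definable in $F$. In characteristic $0$ no parameters are needed.
\end{theorem}

This has a consequence for the problem of elementary equivalence versus isomorphism.

\begin{theorem}[Theorem~\ref{thm:ee}]\label{thm:C}
Let $F/k$ and $F'/k'$ be function fields, where $k$ is Galois over a number field and $k'$ is algebraic over $\Q$. If $F\equiv F'$, then $F$ and $F'$ have the same transcendence degree and each embeds in the other. If in addition $F/k$ is of general type, then $F\cong F'$.
\end{theorem}

These theorems do not settle Questions~\ref{questions} for every constant field of finite transcendence degree. Remark~\ref{rem:limits} lists the cases that our method leaves untouched.

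Section~\ref{sec:history} reviews earlier work. In Section~\ref{sec:equations} we write our norm equation as an existential formula, and in Section~\ref{sec:solubility} we determine when it is soluble. Section~\ref{sec:elliptic} supplies an infinite definable set of constants. The constant field is defined in Section~\ref{sec:constants} and algebraic dependence in Section~\ref{sec:dependence}. Section~\ref{sec:ee} treats elementary equivalence.

\subsection{The role of norm equations}
Suppose that $k$ contains a primitive $q$-th root of unity, and that we have an infinite definable set $S\subset k$. If $x\in F$ is not constant, then $z=x-s$ has a zero of order prime to $q$ for almost all $s\in S$. So $z$ is not a norm from $F(\sqrt[q]{\alpha})$, provided that the constant $\alpha$ is not a $q$-th power in the residue field at this zero. Two things prevent this observation from being a definition of $k$.

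First, a constant $z$ may also fail to be a norm, because of the places of $k$ itself. We remove these obstructions by solving the norm equation over
\[
F\bigl(\sqrt[q]{\lambda^q+\alpha z^q}\bigr),\qquad \lambda\in S .
\]
At a zero of a non-constant $z$, the first summand dominates whatever $\lambda$ is. The extension splits there and the obstruction survives. If $z$ is constant, we take $\lambda$ so small that the second summand dominates at every obstructing place. Locally the extension then contains $\sqrt[q]{\alpha}$, and the Hasse norm theorem applies. The device of moving the base of a norm equation by radicals is due to Shlapentokh \cite{Shl18} and to Shlapentokh and Springer \cite{SS}, who use it to define rings of integers. What is particular to our equation is the extra variable $\lambda$, which separates the places of $k$ from the valuations trivial on $k$.

Second, the residue field may have large degree over $k$. We therefore need $\alpha$ to range over a definable set of constants which meets infinitely many classes modulo $q$-th powers. Such a set need not exist. We show that when none exists, the pigeonhole principle produces enough points on curves of large genus to define $k$ existentially. This dichotomy frees the result from any hypothesis on the arithmetic of $k$.

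\begin{notationassumptions}\label{notation}
The following conventions are in force throughout.
\begin{itemize}
\item $F/k$ is a function field. We fix an algebraic closure of $F$, and $\bar k$ is the algebraic closure of $k$ inside it.
\item $q$ is a prime different from the characteristic, and $\zeta_q$ is a primitive $q$-th root of unity.
\item $M_0$ is a global subfield of $k$. It is $\Q$ in characteristic $0$, and $\F_p(\tau)$ for some transcendental $\tau\in k$ in characteristic $p$. Its existence is assumed in Sections~\ref{sec:elliptic} and~\ref{sec:constants}.
\item Discrete valuations have value group $\Z$. The residue field of $w$ is $\kappa_w$.
\item $\Alb(F)$ is the Albanese variety, in the sense of rational maps, of a $\bar k$-variety with function field $F\bar k$; see \cite[Chapter II, \S3]{Lang}.
\end{itemize}
\end{notationassumptions}

\section{Earlier work on the definability of constants}\label{sec:history}

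A non-constant element of $k(t)$ cannot be a coordinate of a point on a curve of positive genus over $k$. This has been used to define constants at least since R.~Robinson \cite{Rob64}. Duret \cite{Dur86} treated function fields of curves over algebraically closed fields. Koenigsmann \cite{Koe02} proved that $k$ is existentially definable in every function field in one variable if $k$ is large, or if $k^\times/k^{\times n}$ is finite for some $n>1$ prime to the characteristic; see also the corrections of Fehm and Geyer \cite{FG09}. Poonen and Pop \cite{PP08} gave a uniform definition for large $k$ in any number of variables. This includes all infinite algebraic extensions of finite fields.

On the arithmetic side, Rumely \cite{Rum80} used norm equations to define the constant field of a global function field. Pop \cite{Pop02} detected the transcendence degree of finitely generated fields, and of function fields over algebraically closed fields, by means of Pfister forms. He deduced that elementary equivalence implies isomorphism in the case of general type. Poonen \cite{Poo07} defined the constants and algebraic dependence uniformly in all finitely generated fields. Shlapentokh and Springer \cite{SS} defined the constants in $q$-bounded infinite extensions of $\F_p(t)$. Definability of the constants is also an input to later results on subrings of function fields, such as those of Daans and Dittmann \cite{DD}.

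\subsection{The results of Koenigsmann and Poonen}
The two halves of our dichotomy are closest to \cite{Koe02} and to \cite[\S3]{Poo07}.

Proposition~\ref{prop:few} is a variant of Koenigsmann's theorem on fields with finitely many power classes. Finiteness is required only along the translates of one definable set.

Proposition~\ref{prop:many} should be compared with \cite[Lemma 3.5]{Poo07}. There $k$ is a number field containing $\sqrt{-1}$, and $x$ is shown to be constant exactly when the Pfister forms $\Pf{s_1,s_2,x-s_3}$ are isotropic for all $s_i$ in a set obtained from an elliptic curve. The proof uses a rational prime which splits completely in a residue field. An infinite algebraic extension need not have such a prime, and may carry no non-split quaternion algebra at all. We keep Poonen's source of constants, which goes back to Denef \cite{Den78}, Kim and Roush \cite{KR95} and Moret-Bailly \cite{MB05}, and we replace his test. The use of Pfister forms in Section~\ref{sec:dependence} follows Pop \cite{Pop02}.

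\section{Norm equations as existential formulas}\label{sec:equations}

We use \'etale algebras in place of field extensions. This avoids case distinctions in the formula.

\begin{definition}\label{def:R}
Let $K$ be a field of characteristic different from $q$, and let $\alpha,z,\lambda\in K$. Put
\[
g=\lambda^q+\alpha z^q,\qquad B=K[U]/(U^q-g),\qquad C=B[W]/(W^q-\alpha).
\]
We say that $R_q(\alpha,z,\lambda)$ holds in $K$ if $\alpha zg\neq 0$ and there is $y\in C$ with
\begin{equation}\label{eq:norm}
\Nm_{C/B}(y)=z .
\end{equation}
\end{definition}

\begin{lemma}\label{le:existential}
The relation $R_q$ is given by an existential formula without parameters, the same for all $K$. In particular, it is preserved under field extensions.
\end{lemma}

\begin{proof}
Write $y=\sum_{0\leq i,j<q}y_{ij}U^iW^j$ with $y_{ij}\in K$. The norm is the determinant of multiplication by $y$ in the $B$-basis $1,W,\dots,W^{q-1}$. Its coordinates in the $K$-basis $1,U,\dots,U^{q-1}$ of $B$ are polynomials over $\Z$ in $\alpha$, $g$ and the $y_{ij}$. So \eqref{eq:norm} is a system of $q$ polynomial equations.
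\end{proof}

We will also need to enlarge the constant field.

\begin{lemma}\label{le:extension}
Let $k'/k$ be finite and separable. Then $F'=F\otimes_k k'$ is a function field over $k'$. If $X\subset F'$ is definable with parameters from $k'$, then $X\cap F$ is definable in $F$ with parameters from $k$, by a formula with the same alternation of quantifiers.
\end{lemma}

\begin{proof}
Let $k'=k(\gamma)$. The coefficients of a monic factor over $F$ of the minimal polynomial of $\gamma$ are algebraic over $k$, so they lie in $k$. Hence $F'$ is a field. Suppose $y\in F'$ is algebraic over $k$. The traces to $F$ of the elements $y\gamma^i$ are algebraic over $k$, so they also lie in $k$. The trace form of $k'/k$ is non-degenerate, and therefore $y\in k'$. For the last assertion, replace each variable by its coordinates in the basis of powers of $\gamma$.
\end{proof}

\section{Valuations and the solubility of the norm equation}\label{sec:solubility}

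We begin with the local obstruction. It does not depend on the choice of the unit $\lambda$.

\begin{lemma}\label{le:obstruction}
Let $w$ be a discrete valuation on a field $K$, with residue characteristic different from $q$. Let $\alpha,z,\lambda\in K^\times$ satisfy the following.
\begin{enumerate}
\item $w(\alpha)=w(\lambda)=0$, and the residue of $\alpha$ is not a $q$-th power in $\kappa_w$.
\item $w(z)>0$ and $w(z)\not\equiv 0\bmod q$.
\end{enumerate}
Then $R_q(\alpha,z,\lambda)$ fails in $K$.
\end{lemma}

\begin{proof}
The element $g$ is a unit with the same residue as $\lambda^q$. By Hensel's lemma it is a $q$-th power in the completion $K_w$. So there is a $K$-algebra homomorphism $B\to K_w$. After base change along it, a solution of \eqref{eq:norm} exhibits $z$ as a norm from $K_w[W]/(W^q-\alpha)$. As $q$ is prime, $W^q-\alpha$ is irreducible over $\kappa_w$. This algebra is therefore an unramified field extension of degree $q$, and the valuation of every norm from it is divisible by $q$. This contradicts (2).
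\end{proof}

Every non-constant element gives rise to valuations of this kind.

\begin{lemma}\label{le:valuation}
Assume $\zeta_q\in k$, and let $x\in F\setminus k$. For all but finitely many $s\in k$ there is a discrete valuation $w$ of $F$, trivial on $k$, with the following properties.
\begin{enumerate}[(a)]
\item $w(x-s)>0$ and $w(x-s)\not\equiv 0\bmod q$.
\item The kernel of $k^\times/k^{\times q}\to\kappa_w^\times/\kappa_w^{\times q}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $x=x_1$ to a transcendence basis $x_1,\dots,x_n$ of $F/k$. Put $F_0=k(x_1,\dots,x_n)$, and let $F_1$ be the separable closure of $F_0$ in $F$. Let $w_s$ be the $(x-s)$-adic valuation of $F_0$, whose residue field is $k(x_2,\dots,x_n)$. Only finitely many $w_s$ ramify in $F_1$. For any other $s$, let $w$ be an extension of $w_s$ to $F$. Since $F/F_1$ is purely inseparable, $w(x-s)$ is $1$ or a power of the characteristic. This proves (a).

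The field $\kappa_w$ is finitely generated over $k$, so the algebraic closure $k_w$ of $k$ in $\kappa_w$ is finite over $k$. By Kummer theory the kernel in (b) has order at most $[k_w:k]$.
\end{proof}

Over a global field, in contrast, a suitable $\lambda$ removes all obstructions. We use the Hasse norm theorem \cite[\S9]{Tate}: for a cyclic extension of global fields, a non-zero element is a norm if and only if it is a local norm at every place.

\begin{proposition}\label{prop:soluble}
Let $M$ be a global field containing $\zeta_q$, and let $\alpha,z\in M^\times$. There are a finite set $\Sigma$ of places of $M$ and a number $\varepsilon>0$ such that $R_q(\alpha,z,\lambda)$ holds in $M$ whenever $\lambda\in M$ and $|\lambda|_v<\varepsilon$ for all $v\in\Sigma$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a non-empty finite set containing the archimedean places and the places at which one of $q,\alpha,z$ is not a unit. For $v\notin\Sigma$ the algebra $M_v[W]/(W^q-\alpha)$ is unramified or split, so the unit $z$ is a norm from it.

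The subgroup $M_v^{\times q}$ is open in $M_v^\times$. So we may choose $\varepsilon$ such that $|\lambda|_v<\varepsilon$ implies
\[
\frac{g}{\alpha z^q}=1+\frac{\lambda^q}{\alpha z^q}\in M_v^{\times q}\qquad (v\in\Sigma).
\]
For such $\lambda$ we have $g\neq 0$, and $B$ is a product of global fields. Let $L$ be one of these factors, and let $u$ be a place of $L$ above a place $v$ of $M$. We claim that $z$ is a norm from $L_u[W]/(W^q-\alpha)$. If $v\notin\Sigma$, this follows by base change from $M_v$. If $v\in\Sigma$, then both $g$ and $g/\alpha$ are $q$-th powers in $L_u$. Hence $\alpha$ is one too, the algebra is split, and every element is a norm.

The algebra $L[W]/(W^q-\alpha)$ is either split or a cyclic extension of $L$. By the Hasse norm theorem, $z$ is a norm from it. This holds for every factor $L$ of $B$, so \eqref{eq:norm} has a solution.
\end{proof}

\section{Elliptic curves and definable sets of constants}\label{sec:elliptic}

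Fix an abelian variety $A$ over $\bar k$ which has $\Alb(F)$ as a quotient. The formulas constructed below depend on $F$ only through $A$. By taking a product, we can therefore treat finitely many function fields over $k$ with the same formulas.

\begin{lemma}\label{le:albanese}
Let $X$ be a smooth projective integral curve over $\bar k$ whose Jacobian is not a quotient of $A$. Then $X(F\bar k)=X(\bar k)$. This applies in particular if the genus of $X$ exceeds $\dim A$.
\end{lemma}

\begin{proof}
A point of $X(F\bar k)\setminus X(\bar k)$ is a dominant rational map to $X$ from a variety with function field $F\bar k$. Since $X$ generates its Jacobian, the induced homomorphism from $\Alb(F)$ to the Jacobian is surjective.
\end{proof}

\begin{lemma}\label{le:curve}
There is an elliptic curve $E$ over $M_0$ which has a rational point of infinite order and is not a quotient of $A$ over $\bar k$.
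\end{lemma}

\begin{proof}
The elliptic quotients of $A$ fall into finitely many isogeny classes. From each class containing a curve defined over $M_0$, choose one such curve. Let $v$ be a non-archimedean place of $M_0$ at which all the chosen curves have potentially good reduction. Take $E_0$ over $M_0$ with $v(j(E_0))<0$. An isogeny between curves over $M_0$ is defined over a finite extension of $M_0$, and it preserves potentially good reduction. So $E_0$ is not a quotient of $A$.

Fix a Weierstrass equation for $E_0$. For $c\in M_0$, let $P_c$ be a point with first coordinate $c$. If $P_c$ is a torsion point, then its canonical height vanishes and the height of $c$ is bounded. We may thus choose $c$ such that $P_c$ has infinite order. If $P_c$ is rational, take $E=E_0$. Otherwise $P_c$ is defined over a separable quadratic extension and its conjugate is $-P_c$. It is then a rational point of the corresponding quadratic twist, which we take as $E$.
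\end{proof}

Fix such a curve $E$, with a Weierstrass equation over $M_0$, and put
\begin{equation}\label{eq:S}
S=\{\xi^{-1} : (\xi,\eta)\in F^2 \text{ lies on } E \text{ and } \xi\neq 0\}.
\end{equation}
This set is existentially definable with parameters from $M_0$.

\begin{proposition}\label{prop:S}
The following are true.
\begin{enumerate}[(a)]
\item $S$ is an infinite subset of $k^\times$, and it depends only on $E$ and $k$.
\item Let $M/M_0$ be a finite extension, $\Sigma$ a finite set of places of $M$, and $\varepsilon>0$. Then some $\lambda\in S\cap M_0$ satisfies $|\lambda|_v<\varepsilon$ for all $v\in\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{le:albanese}, the coordinates of a point of $E(F)$ lie in $F\cap\bar k=k$. As $E(M_0)$ is infinite, (a) follows.

Let $P\in E(M_0)$ have infinite order. The group $\prod_{v\in\Sigma}E(M_v)$ is compact, so there are integers $n_1<n_2<\cdots$ such that $n_iP$ converges in it. The non-zero points $(n_{i+1}-n_i)P$ then tend to the origin. Their first coordinates tend to infinity at every $v\in\Sigma$, which gives (b).
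\end{proof}

\section{Defining the field of constants}\label{sec:constants}

We consider two hypotheses on a field $k$ containing $M_0$.
\begin{enumerate}
\item[(G)] $k$ is algebraic over $M_0$.
\item[(B$_q$)] For all $\alpha,z\in k(\zeta_q)^\times$, the element $z$ is a norm from $k(\zeta_q,\sqrt[q]{\alpha})$ to $k(\zeta_q)$.
\end{enumerate}
The second says that the symbol algebras of degree $q$ over $k(\zeta_q)$ are split. It holds whenever $\operatorname{cd}_q(k)\leq 1$.

\begin{assumption}
In the next two propositions we assume that $\zeta_q\in k$.
\end{assumption}

Let $N=\dim A+2$, and choose distinct elements $a_1,\dots,a_N\in M_0$. Put
\[
f(T)=\prod_{i=1}^N(T+a_i),\qquad D=\{a_i-a_j : 1\leq i,j\leq N\}.
\]
For $\theta\in k$, define
\[
\calA_\theta=\{f(\theta+s) : s\in S\}\setminus\{0\}\ \subset\ k^\times .
\]
Each $\calA_\theta$ is existentially definable in $F$ with parameters from $M_0\cup\{\theta\}$.

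\subsection{The case of few power classes}

\begin{proposition}\label{prop:few}
Suppose that $\calA_\theta$ has finite image in $k^\times/k^{\times q}$ for every $\theta\in k$. Then an element $x\in F$ lies in $k$ if and only if
\begin{equation}\label{eq:few}
\exists s,s'\in S\ \ \exists y:\quad s-s'\notin D\ \wedge\ y^q=f(x+s)\,f(x+s')^{q-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $x\in k$. Apply the hypothesis with $\theta=x$. There are infinitely many $s\in S$ for which the elements $f(x+s)$ are non-zero and lie in one class modulo $k^{\times q}$. Since $D$ is finite, two of them satisfy $s-s'\notin D$. Then $f(x+s)f(x+s')^{q-1}$ is a $q$-th power in $k$.

Conversely, suppose that \eqref{eq:few} holds. The elements $s$ and $s'$ are constants. Because $s-s'\notin D$, the polynomials $f(T+s)$ and $f(T+s')$ together have $2N$ distinct roots. The equation
\[
Y^q=f(T+s)\,f(T+s')^{q-1}
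\]
therefore defines a tame cyclic cover of the line over $\bar k$, totally ramified over these $2N$ points and unramified elsewhere. By the Riemann--Hurwitz formula its genus is $(q-1)(N-1)$, which exceeds $\dim A$. Lemma~\ref{le:albanese} gives $x\in F\cap\bar k=k$.
\end{proof}

\subsection{The case of many power classes}

\begin{proposition}\label{prop:many}
Assume \textup{(G)} or \textup{(B$_q$)}. Let $\calA\subset k^\times$ be a set with infinite image in $k^\times/k^{\times q}$. Then an element $x\in F$ lies in $k$ if and only if
\begin{equation}\label{eq:many}
\forall s\in S\ \ \forall\alpha\in\calA:\quad x=s\ \vee\ \exists\lambda\in S\ \ R_q(\alpha,x-s,\lambda).
\end{equation}
\end{proposition}

\begin{proof}
Let $x\in k$, $s\in S$ and $\alpha\in\calA$, and suppose that $z=x-s\neq 0$.

Under (G), the subfield $M=M_0(\zeta_q,\alpha,z)$ of $k$ is a global field. By Propositions~\ref{prop:soluble} and~\ref{prop:S}(b), there is $\lambda\in S\cap M_0$ such that $R_q(\alpha,z,\lambda)$ holds in $M$. By Lemma~\ref{le:existential} it holds in $F$.

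Under (B$_q$), the element $z$ is already a norm from $k[W]/(W^q-\alpha)$. By base change, $R_q(\alpha,z,\lambda)$ holds for every $\lambda\in S$ with $\lambda^q+\alpha z^q\neq 0$. Such a $\lambda$ exists because $S$ is infinite.

Now let $x\notin k$. Since $S$ is infinite, there are $s\in S$ and a valuation $w$ as in Lemma~\ref{le:valuation}. By part (b) of that lemma, some $\alpha\in\calA$ is not a $q$-th power in $\kappa_w$. Every $\lambda\in S$ is a non-zero constant, and hence a unit at $w$. By Lemma~\ref{le:obstruction}, the relation $R_q(\alpha,x-s,\lambda)$ fails for all $\lambda\in S$. Thus \eqref{eq:many} is false.
\end{proof}

\subsection{Combining the two cases}

\begin{theorem}\label{thm:constants}
Let $k$ be a field containing $M_0$. Assume \textup{(G)}, or assume \textup{(B$_q$)} for some prime $q$ different from the characteristic. Then for every function field $F/k$, the field $k$ is definable in $F$ by an $\forall\exists$-formula with parameters from $k$. One formula can be chosen to work for any given finite set of function fields over $k$. If $k$ is algebraic over $\Q$, no parameters are needed.
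\end{theorem}

\begin{proof}
Under (G) we may choose $q$ freely, and we take $q=2$ unless the characteristic is $2$. Both hypotheses pass to $k(\zeta_q)$, and $k(\zeta_q)\cap F=k$. By Lemma~\ref{le:extension} we may therefore assume that $\zeta_q\in k$.

If every $\calA_\theta$ has finite image in $k^\times/k^{\times q}$, then $k$ is defined by the existential formula \eqref{eq:few}. Otherwise, choose $\theta$ such that the image is infinite, and apply Proposition~\ref{prop:many} with $\calA=\calA_\theta$. The sets $S$ and $\calA$ and the relation $R_q$ are existentially definable, so \eqref{eq:many} is an $\forall\exists$-formula.

Given finitely many function fields over $k$, let $A$ be the product of their Albanese varieties. By Proposition~\ref{prop:S}(a), the sets $S$ and $\calA_\theta$ are the same in all of them. So the same case occurs and the same formula works.

Finally, let $k$ be algebraic over $\Q$. Then $q=2$, no extension of $k$ was made, and the only parameter outside $\Q$ is $\theta$. Let $m\in\Q[T]$ be its minimal polynomial. All roots of $m$ in $F$ lie in $k$. We may thus take $\calA$ to be the union of the sets $\calA_{\theta'}$, where $\theta'$ runs over these roots. This set is existentially definable without parameters.
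\end{proof}

The only fields that contain no global field are the algebraic extensions of finite fields. These are finite or large, and the large ones are covered by \cite{PP08}. So the constant field is definable in every function field over an algebraic extension of $\Q$, of $\F_p$, or of $\F_p(\tau)$.

\section{Defining algebraic dependence}\label{sec:dependence}

In this section the characteristic is different from $2$. We write
\[
\Pf{b_1,\dots,b_r}=\langle 1,-b_1\rangle\otimes\cdots\otimes\langle 1,-b_r\rangle .
\]
A form with a non-trivial zero is called isotropic, even if it is degenerate. We use the following standard facts; see \cite[Chapters VI, VII, X and XI]{Lam}.
\begin{enumerate}[(Q1)]
\item A form that becomes isotropic over an extension of odd degree is isotropic (Springer).
\item A non-degenerate isotropic Pfister form is hyperbolic.
\item If $L/K$ is finite and $y$ is a similarity factor of $\pi_L$, then $\Nm_{L/K}(y)$ is a similarity factor of the $K$-form $\pi$ (Scharlau's norm principle).
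\item If $\pi$ is anisotropic over $K$, then $\pi$ and $\pi\otimes\langle 1,-t\rangle$ are anisotropic over $K((t))$ (Springer).
\item Over a field of transcendence degree at most $d$ over an algebraically closed field, every form of dimension greater than $2^d$ is isotropic (Tsen--Lang).
\end{enumerate}

For $x=(x_1,\dots,x_r)\in F^r$ and $s\in k^r$, put
\[
\pi_s=\Pf{x_1-s_1,\dots,x_r-s_r}.
\]

\subsection{Hilbertian and separably closed constant fields}
The next proposition places no bound on the cohomological dimension of $k$.

\begin{proposition}\label{prop:hilbertian}
Let $F/k$ be a function field and let $x\in F^r$.
\begin{enumerate}[(a)]
\item Suppose that $k$ is Hilbertian. Then $x_1,\dots,x_r$ are algebraically dependent over $k$ if and only if, for all $s,s'\in k^r$, there is a non-square $\alpha\in k^\times$ such that $\Pf{\alpha}\otimes\pi_s$ and $\Pf{\alpha}\otimes\pi_{s'}$ are both isotropic over $F$.
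\item Suppose that $k$ is separably closed. Then $x_1,\dots,x_r$ are algebraically dependent over $k$ if and only if $\pi_s$ is isotropic over $F$ for all $s\in k^r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume first that the $x_i$ are dependent, and fix $s$ and $s'$. The field $\bar k(x_1,\dots,x_r)$ has transcendence degree at most $r-1$ over $\bar k$. By (Q5), the forms $\pi_s$ and $\pi_{s'}$ are isotropic over $F\kappa$ for some finite extension $\kappa/k$. Purely inseparable extensions have odd degree, so by (Q1) we may take $\kappa/k$ separable. In case (b) this means that $\kappa=k$, as required.

In case (a), write $\kappa=k(\gamma)$, and let $m(T)$ be the minimal polynomial of $\gamma$. Since $m$ is separable, $Y^2-m(T)$ is irreducible. As $k$ is Hilbertian, there is $c\in k$ such that $\alpha=m(c)$ is not a square in $k$. By Lemma~\ref{le:extension},
\[
\alpha=\Nm_{\kappa/k}(c-\gamma)=\Nm_{F\kappa/F}(c-\gamma).
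\]
Let $\pi$ be one of $\pi_s,\pi_{s'}$. If $\pi$ is degenerate, then $\Pf{\alpha}\otimes\pi$ is isotropic. Otherwise $\pi$ is hyperbolic over $F\kappa$ by (Q2), so $c-\gamma$ is a similarity factor there. By (Q3) we get $\alpha\pi\cong\pi$ over $F$, and $\Pf{\alpha}\otimes\pi$ is again isotropic.

Now assume that the $x_i$ are independent. Extend them to a transcendence basis $x_1,\dots,x_n$, and let $F_1$ be the separable closure of $k(x_1,\dots,x_n)$ in $F$. Write $F_1=k(x_1,\dots,x_n,y)$, where the minimal polynomial $h$ of $y$ lies in $k[X_1,\dots,X_n][Y]$ and is monic in $Y$. By Lemma~\ref{le:extension} applied to $F_1/k$, the polynomial $h$ stays irreducible over every finite separable extension of $k$.

Suppose that $s\in k^n$ and that $h(s,Y)$ is separable. Let $\kappa_s$ be the field generated over $k$ by one of its roots. Hensel's lemma gives an embedding
\[
F_1\hookrightarrow \kappa_s((x_1-s_1))\cdots((x_n-s_n)).
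\]
Form $\pi_s$ with the first $r$ coordinates of $s$. By (Q4), the form $\pi_s$ is anisotropic over $F_1$. So is $\Pf{\alpha}\otimes\pi_s$, whenever $\alpha\in k^\times$ is not a square in $\kappa_s$. By (Q1) these forms remain anisotropic over $F$. A separably closed field is infinite, so a suitable $s$ exists in case (b), and that case is proved.

In case (a), choose $s\in k^n$ such that $h(s,Y)$ is separable and irreducible over $k$. Every separable Hilbert subset of $\kappa_s^n$ contains a separable Hilbert subset of $k^n$ \cite[Corollary 12.2.3]{FJ}. So there is $s'\in k^n$ such that $h(s',Y)$ is separable and irreducible over $\kappa_s$. The fields $\kappa_s$ and $\kappa_{s'}$ are then linearly disjoint over $k$, and no non-square $\alpha\in k^\times$ is a square in both. Hence, for every such $\alpha$, one of $\Pf{\alpha}\otimes\pi_s$ and $\Pf{\alpha}\otimes\pi_{s'}$ is anisotropic over $F$.
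\end{proof}

\subsection{Galois extensions of global fields}
We recall Weissauer's theorem \cite[Theorem 13.9.1]{FJ}: a proper finite separable extension of a Galois extension of a Hilbertian field is Hilbertian. Global fields are Hilbertian.

\begin{theorem}\label{thm:dependence}
Let $k$ be a Galois extension of a global field of characteristic different from $2$, and let $F/k$ be a function field. For every $r\geq 1$, algebraic dependence of $r$ elements over $k$ is definable in $F$ with parameters from $k$. The formulas can be chosen to work for any given finite set of function fields over $k$. In characteristic $0$ no parameters are needed.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:constants} we may quantify over $k$. If $k$ is separably closed, Proposition~\ref{prop:hilbertian}(b) gives the required formula.

Otherwise $k$ has a separable extension of some degree $d\geq 2$. Let $\mu\in k[T]$ be any monic separable irreducible polynomial of degree $d$. By Weissauer's theorem, $k_\mu=k[T]/(\mu)$ is Hilbertian. By Lemma~\ref{le:extension}, $F_\mu=F[T]/(\mu)$ is a function field over $k_\mu$. The pair $(F_\mu,k_\mu)$ is interpreted on $(F^d,k^d)$, uniformly in the coefficients of $\mu$. Elements of $F$ are dependent over $k$ if and only if they are dependent over $k_\mu$.

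So dependence is defined by the following statement: for every such $\mu$, the condition of Proposition~\ref{prop:hilbertian}(a) holds in $F_\mu/k_\mu$. This statement is first-order. It involves only $r$, $d$ and the formula defining $k$, so the last two assertions follow from Theorem~\ref{thm:constants}.
\end{proof}

As a consequence we obtain definitions of further constant fields, such as $\Q^{\mathrm{ab}}(s_1,\dots,s_m)$.

\begin{corollary}\label{cor:fg}
Let $K$ be finitely generated over a Galois extension of a global field of characteristic different from $2$. Then $K$ is definable, with parameters from $K$, in every function field $F/K$.
\end{corollary}

\begin{proof}
Let $k$ be the algebraic closure in $K$ of the given Galois extension. It is finite over that extension, so it is again Galois over some global field. Moreover $F/k$ is a function field. Let $s_1,\dots,s_m$ be a transcendence basis of $K/k$. An element $x\in F$ lies in $K$ if and only if $s_1,\dots,s_m,x$ are algebraically dependent over $k$. Apply Theorem~\ref{thm:dependence}.
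\end{proof}

\section{Elementary equivalence and isomorphism}\label{sec:ee}

With algebraic dependence available, we can follow Pop's argument \cite{Pop02}. A function field in characteristic $0$ is \emph{of general type} if a smooth projective model $V$ has canonical volume $\vol(V)>0$.

\begin{theorem}\label{thm:ee}
Let $F/k$ and $F'/k'$ be function fields, where $k$ is Galois over a number field and $k'$ is algebraic over $\Q$. Suppose that $F\equiv F'$. Then there is an identification of $k'$ with $k$ under which the following are true.
\begin{enumerate}[(a)]
\item $F$ and $F'$ have the same transcendence degree, and each embeds in the other over $k$.
\item If $F/k$ is of general type, then $F$ and $F'$ are isomorphic over $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed $F$ and $F'$ elementarily in a common field $\Omega$. A non-zero polynomial over $\Q$ has the same roots in $\Omega$ as in $F$, and likewise as in $F'$. Hence $k$ and $k'$ both coincide with the field of algebraic numbers in $\Omega$. After this identification, $F$ and $F'$ satisfy the same sentences with parameters from $k$.

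By Theorem~\ref{thm:dependence}, the same formulas define algebraic dependence in $F$ and in $F'$. So the two transcendence degrees have a common value $n$. Write $F=k(x_1,\dots,x_n,y)$, with the $x_i$ independent and $h(x,y)=0$ for an irreducible polynomial $h$ over $k$. The existence of a zero of $h$ whose first $n$ coordinates are independent is expressed by a sentence with parameters from $k$. This sentence therefore holds in $F'$, and a witness gives a $k$-embedding $F\to F'$. By symmetry there is also a $k$-embedding $F'\to F$. This proves (a).

The composite $F\to F'\to F$ has some finite degree $e$. It corresponds to a morphism $\phi\colon V'\to V$ of degree $e$ between two smooth projective models of $F/k$. The divisor $K_{V'}-\phi^*K_V$ is linearly equivalent to an effective one, and the canonical volume is a birational invariant. Hence
\[
\vol(V)=\vol(V')\geq e\cdot\vol(V).
\]
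If $\vol(V)>0$, then $e=1$. Both embeddings are then isomorphisms, which proves (b).
\end{proof}

\begin{remark}\label{rem:limits}
Our formulas depend on $k$ and on the abelian variety $A$, whereas those of \cite{Poo07} and \cite{PP08} are uniform in their respective classes of fields. We have not proved Theorem~\ref{thm:dependence} in characteristic $2$, nor for arbitrary non-Galois algebraic extensions of global fields. Nor have we proved that $k$ is definable for every $k$ of finite transcendence degree. The method stops at Proposition~\ref{prop:soluble}, which needs a local-global principle over the field generated by $\alpha$ and $z$, and at Proposition~\ref{prop:S}(b), which need not hold for the valuations of a field of higher dimension.
\end{remark}

\end{document}
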